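\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[An elementary proof of Zhukovskiy's Theorem]{An elementary proof of
Zhukovskiy's Theorem for a rigid body with a liquid-filled cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

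\begin{abstract}
Zhukovskiy's Theorem says that a freely moving rigid body which encloses a
viscous liquid settles into a steady rotation about a principal axis, while
the relative velocity of the liquid tends to zero in $H^1$. We give a short
proof for all weak solutions satisfying the strong energy inequality. It
consists of two estimates, one for a corrected kinetic energy and one for the
energy of the high modes. Strong solutions, weak-strong uniqueness,
invariance principles and linearization are not used. The argument treats all
inertia tensors at once, gives an exponential rate and requires no
regularity of the cavity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let a bounded structure $\cS\subset\R^3$ be the disjoint union of a rigid
part $\cB$ of positive measure and a non-empty open cavity $\cF$, which is
filled with a liquid of viscosity $\nu>0$. The density $\rho$ is positive and
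integrable on $\cB$ and equals $1$ on $\cF$. We use coordinates attached to
$\cB$, with the origin at the center of mass of $\cS$, and define the inertia
tensor $I$ and the moment $m(w)$ of a vector field $w$ by
\[
a\cdot Ib=\int_{\cS}\rho\,(a\times y)\cdot(b\times y)\dd y\quad(a,b\in\R^3),
\qquad m(w)=\int_{\cF}y\times w\dd y .
\]
If the structure moves freely, then the relative velocity $v$ of the liquid,
a pressure $\pi$ and the angular velocity $\Omega$ of $\cB$ obey
\begin{equation}\label{eq:system}
\left\{\begin{array}{rcll}
v'+\Omega'\times y-\nu\Delta v+\nabla\pi+2\Omega\times v+(v\cdot\nabla)v
 &=&0,&\text{in }(0,\infty)\times\cF,\\
\Div v&=&0,&\text{in }(0,\infty)\times\cF,\\
v&=&0,&\text{on }(0,\infty)\times\partial\cF,\\
A'+\Omega\times A&=&0,&\text{in }(0,\infty),
\end{array}\right.
\end{equation}
where $A:=I\Omega+m(v)$ is the total angular momentum. Weak solutions are
defined in Section~\ref{sec:model}. Our only further hypothesis is the strong
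energy inequality, stated as Assumption~\ref{ass:SEI} below.

\begin{thm}\label{thm:main}
For every weak solution $(v,\Omega)$ of \eqref{eq:system} which satisfies
Assumption~\ref{ass:SEI}, there are $\Omega_\infty\in\R^3$ and
$C,\gamma,T>0$ such that
\[
\|v(t)\|_{H^1(\cF)}+|\Omega(t)-\Omega_\infty|\le Ce^{-\gamma t}
\qquad\text{for all }t\ge T.
\]
The limit $\Omega_\infty$ is an eigenvector of $I$ if $A(0)\ne0$, and it
vanishes if $A(0)=0$.
\end{thm}

This contains the main theorem of Disser \cite[Thm.~1.1]{Disser}, which
asserts the convergence without a rate, for cavities of class $C^{2,1}$ and
under the additional hypothesis of weak-strong uniqueness. The statement
originates with Zhukovskiy \cite{Zhukovskiy}. He reasoned that friction
brings $v$ to rest, after which $\Omega'\times y$ has to be a gradient. Its
curl is $2\Omega'$, so the rotation is steady.

Weak solutions were constructed by Silvestre and Takahashi \cite{ST}. Their
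asymptotics were studied in \cite{Disser} and by Galdi, Mazzone and Zunino
\cite{GMZ}. In both papers, a weak solution is shown to coincide with a
strong one for large times, and the invariance of its limit set then implies
that it approaches the set of equilibria. Convergence to a single equilibrium
needs a further argument if exactly two eigenvalues of $I$ agree, because the
equilibria with given $|A|\neq0$ then include a circle. The joint paper
\cite{DGMZ} proves convergence unless the eigenvalues satisfy
$\lambda_1<\lambda_2=\lambda_3$. The remaining case and the exponential rate
are due to Galdi \cite{Galdi}, and Mazzone, Pr\"uss and Simonett \cite{MPS}
gave a proof in an $L^q$-setting. These two works are the closest to
Theorem~\ref{thm:main}. They combine the large-time results of \cite{DGMZ}
with a spectral analysis of the linearization at the equilibria and a
generalized principle of linearized stability, cf.\ \cite{PSZ}. For cavities
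of class $C^2$ and $C^3$, respectively, they also obtain stronger norms and
stability criteria, which we do not address.

Our contribution is a simpler proof, which works with the weak solution
throughout. Apart from calculus, it needs only the inequalities of
Poincar\'e and Sobolev on $H^1_0$, Rellich's theorem and the spectral theorem
for compact self-adjoint operators. Two of its devices are borrowed. Adding a
small cross term to the energy and applying a \L ojasiewicz inequality is the
method of Haraux and Jendoubi \cite{HJ} for damped second-order systems, and
such cross terms are also familiar from hypocoercivity \cite{Villani}.
Subtracting the energy balance of finitely many modes from the energy
inequality is standard in the study of the energy cascade, cf.\ \cite{FMRT}.

The paper is arranged as follows. Sections~\ref{sec:model}
and~\ref{sec:weak} fix the setting and rewrite the fluid equation as a forced
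Navier-Stokes equation. In Section~\ref{sec:energy}, we make Zhukovskiy's
argument quantitative by testing this equation with three fixed curls. This
produces the cross term, and with it exponential decay in a time-integrated
sense. In Section~\ref{sec:H1}, an induction over the modes shows that
$\nabla v$ stays small in $L^2$ once it is small, provided that the force is
small. The two estimates are combined in Section~\ref{sec:proof}.

\section{Model and Notation}\label{sec:model}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\cF)$, and $\|\cdot\|_r$ for the norm of $L^r(\cF)$. Let
$V:=\{w\in H^1_0(\cF)^3:\Div w=0\}$ and let $H$ be the closure of $V$ in
$L^2(\cF)^3$. We use the identities
\begin{equation}\label{eq:rules}
(a\times y,w)=a\cdot m(w),\qquad
((u\cdot\nabla)w,z)=-((u\cdot\nabla)z,w),
\end{equation}
the first for $a\in\R^3$, $w\in H$ and the second for $u,w,z\in V$. The
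scalar product adapted to the coupling is
\[
(w,z)_*:=(w,z)-m(w)\cdot I^{-1}m(z),\qquad\|w\|_*^2:=(w,w)_* .
\]
Its positivity is known \cite[Sect.~7.2]{KK}, and we include the proof.

\begin{lem}\label{lem:norm}
The norms $\|\cdot\|_*$ and $\|\cdot\|$ are equivalent on $H$.
\end{lem}

\begin{proof}
The form $a\mapsto\int_{\cB}\rho|a\times y|^2\dd y$ is positive definite, so
there is a $\theta<1$ with $\|a\times y\|^2\le\theta\,a\cdot Ia$ for all
$a\in\R^3$. For $a=I^{-1}m(w)$, we get
$(a\cdot Ia)^2=(a\times y,w)^2\le\theta\,(a\cdot Ia)\|w\|^2$. Hence
$\|w\|_*^2=\|w\|^2-a\cdot Ia$ lies between $(1-\theta)\|w\|^2$ and $\|w\|^2$.
\end{proof}

A \emph{weak solution} of \eqref{eq:system} is a pair
\[
v\in C_w([0,\infty);H)\cap L^2_{loc}(0,\infty;V),\qquad
\Omega\in C([0,\infty);\R^3)
\]
such that, in the sense of distributions on $(0,\infty)$, we have
$A'=A\times\Omega$ and
\begin{equation}\label{eq:weak}
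\ddt(v+\Omega\times y,\phi)+\nu(\nabla v,\nabla\phi)
+(2\Omega\times v+(v\cdot\nabla)v,\phi)=0\qquad\text{for all }\phi\in V.
\end{equation}

\begin{rem}
The weak solutions of \cite{Disser,ST} are of this kind. There, the unknown
is the full velocity $U=\xi+\Omega\times y+v$ on $\cS$, where
$\xi(t)\in\R^3$ and $v$ is extended by zero, and the equation is
\[
\ddt\int_{\cS}\rho\,U\cdot W\dd y+\int_{\cS}\rho\,(\Omega\times U)\cdot W\dd y
+\nu(\nabla U+\nabla U^T,\nabla W)+((v\cdot\nabla)U,W)=0
\]
for solenoidal $W\in H^1(\cS)^3$ which are rigid on $\cB$. The choice
$W=\phi\in V$ gives \eqref{eq:weak}, since $\xi$, $\Omega\times\xi$ and
$\Omega\times(\Omega\times y)$ are gradients. For $W=a\times y$, $a\in\R^3$,
we integrate the last term by parts and use
$\int_{\cS}\rho y\dd y=\int_{\cF}v\dd y=0$ to find
\[
A'+\Omega\times I\Omega
+\int_{\cF}\big[y\times(\Omega\times v)+(\Omega\times y)\times v\big]\dd y=0 .
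\]
By Jacobi's identity, the integral equals $\Omega\times m(v)$, so
$A'=A\times\Omega$.
\end{rem}

\section{Properties of the weak solution}\label{sec:weak}

As in \cite{Disser}, the kinetic energy is
\[
E:=\|v\|_*^2+A\cdot I^{-1}A .
\]
From now on, we fix a weak solution with the following property, which is
part (2) of \cite[Assumption~7.1]{Disser}.

\begin{assumption}\label{ass:SEI}
For almost all $0<s<t$,
\[
E(t)+2\nu\int_s^t\|\nabla v\|^2\dd\tau\le E(s).
\]
\end{assumption}

Thus $E'+2\nu\|\nabla v\|^2\le0$ in the sense of distributions, and all
differential inequalities below are meant in this sense. Recall that an
inequality $F'\le h$ with $F,h\in L^1_{loc}$ may be multiplied by
$e^{\kappa t}$, and may be integrated between any two Lebesgue points of
$F$. Let $\cT$ be the set of Lebesgue points $t>0$ of $\|v\|_*^2$ at which
$v(t)\in V$. Its complement in $(0,\infty)$ is a null set. Every energy
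below differs from $\|v\|_*^2$ by a continuous function, so we can always
integrate between points of $\cT$.

The function $A$ is of class $C^1$, and $|A|$ is constant since
$A\cdot A'=0$. As $E$ is non-increasing on $\cT$ and $v$ is weakly
continuous, $\|v\|$ and $\Omega=I^{-1}(A-m(v))$ are bounded on $[0,\infty)$.

\begin{lem}\label{lem:forced}
Let $f:=-(I^{-1}A')\times y-2\Omega\times v$. For every $\phi\in V$, the
function $(v,\phi)_*$ is locally absolutely continuous on $(0,\infty)$, and
\begin{align}
\ddt(v,\phi)_*+\nu(\nabla v,\nabla\phi)+((v\cdot\nabla)v,\phi)&=(f,\phi),
\label{eq:NS}\\
\frac12\ddt\|v\|_*^2+\nu\|\nabla v\|^2&\le(f,v).\label{eq:EI}
\end{align}
\end{lem}

\begin{proof}
Since $(v+\Omega\times y,\phi)=(v,\phi)_*+I^{-1}A\cdot m(\phi)$, equation
\eqref{eq:NS} restates \eqref{eq:weak}, and its undifferentiated terms are
locally integrable in time. From $I^{-1}A=\Omega+I^{-1}m(v)$ and
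$A'\cdot\Omega=0$, we obtain
\[
\tfrac12(A\cdot I^{-1}A)'=A'\cdot I^{-1}m(v)=-(f,v).
\]
Hence \eqref{eq:EI} restates $E'+2\nu\|\nabla v\|^2\le0$.
\end{proof}

\section{Decay of a corrected energy}\label{sec:energy}

The dissipation $\|\nabla v\|^2$ does not register how far the structure is
from a steady rotation. We therefore introduce
\[
g:=A\times I^{-1}A,\qquad D:=\|\nabla v\|^2+|g|^2 .
\]
Here and in Section~\ref{sec:proof}, positive constants may depend on the
solution, but not on time. Since $A'=g-A\times I^{-1}m(v)$ and $A$, $\Omega$
are bounded,
\begin{equation}\label{eq:basic}
|A'-g|\le C\|v\|,\qquad
|A'|+|g'|+\|f\|\le C(|g|+\|v\|)\le CD^{1/2}.
\end{equation}

Fix $\chi\in C_c^\infty(\cF)$ with $\int_{\cF}\chi\dd y=\frac12$ and define
$k=(k_1,k_2,k_3)$ by
\[
k_i:=(v,\phi_i)_*,\qquad\phi_i:=\curl(\chi\,Ie_i)\in V.
\]

\begin{lem}\label{lem:L}
There are $\varepsilon,c>0$ such that $L:=E+\varepsilon\,g\cdot k$ satisfies
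$L'\le-cD$.
\end{lem}

\begin{proof}
Since $\curl(a\times y)=2a$, integration by parts gives
$(a\times y,\phi_i)=a\cdot Ie_i$ for $a\in\R^3$. With $a=I^{-1}A'$, equation
\eqref{eq:NS} for $\phi=\phi_i$ becomes
\[
k_i'+A_i'=-\nu(\nabla v,\nabla\phi_i)-(2\Omega\times v+(v\cdot\nabla)v,\phi_i).
\]
The right-hand side has modulus at most $C\|\nabla v\|$, because $\phi_i$,
$\Omega$ and $\|v\|$ are bounded. By \eqref{eq:basic} and Poincar\'e's
inequality,
\[
|k'+g|+|k|\le C\|\nabla v\|,\qquad|g'|\le C(|g|+\|\nabla v\|).
\]
Consequently,
\[
(g\cdot k)'=-|g|^2+g\cdot(k'+g)+g'\cdot k
\le-\tfrac12|g|^2+C_0\|\nabla v\|^2 .
\]
For $\varepsilon:=\nu/C_0$, we get
$L'\le-\nu\|\nabla v\|^2-\frac\varepsilon2|g|^2$.
\end{proof}

Let $\alpha_1,\alpha_2,\alpha_3$ be the eigenvalues of $I^{-1}$, distinct or
not. The energies of the steady rotations with the given value of $|A|$ form
the finite set $\Sigma:=\{\alpha_i|A|^2:i=1,2,3\}$. The \L ojasiewicz
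inequality which we need can be checked by hand.

\begin{lem}\label{lem:Loj}
On $\cT$, we have $\dist(L,\Sigma)\le CD$.
\end{lem}

\begin{proof}
Since $|L-A\cdot I^{-1}A|\le\|v\|_*^2+\varepsilon|g||k|\le CD$, it suffices
to show $\dist(A\cdot I^{-1}A,\Sigma)\le C|g|^2$. This is trivial if the
constant $|A|$ is zero. Otherwise, we use principal axes and choose, at the
given time, an index $i$ with $A_i^2\ge|A|^2/3$. Up to sign, the two numbers
$(\alpha_j-\alpha_i)A_iA_j$, $j\ne i$, are components of $g$. Moreover,
$|\alpha_j-\alpha_i|\le C(\alpha_j-\alpha_i)^2$ for the finitely many pairs
$i,j$, including those with $\alpha_i=\alpha_j$. Thus
\[
\big|A\cdot I^{-1}A-\alpha_i|A|^2\big|
\le\sum_{j}|\alpha_j-\alpha_i|A_j^2
\le C\sum_j(\alpha_j-\alpha_i)^2A_j^2\le\frac{3C}{|A|^2}|g|^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:decay}
There is a $\gamma>0$ such that
$R(t):=\int_t^\infty D\dd\tau\le Ce^{-2\gamma t}$ for $t\ge1$.
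\end{prop}

\begin{proof}
The function $L$ is bounded. By Lemma~\ref{lem:L}, it decreases along $\cT$
to a limit $L_\infty$, and $cR(t)\le L(t)-L_\infty$ for $t\in\cT$. In
particular, $R$ is finite, so $D\to0$ along some sequence in $\cT$ which
tends to infinity. By Lemma~\ref{lem:Loj}, $L_\infty\in\Sigma$. As $\Sigma$
is finite, $L_\infty$ is its closest point to $L(t)$ for large $t\in\cT$.
Hence, for almost all large $t$,
\[
cR(t)\le L(t)-L_\infty=\dist(L(t),\Sigma)\le CD(t)=-CR'(t).
\]
Since $R$ is absolutely continuous on $[1,\infty)$, the claim follows.
\end{proof}

\section{An $H^1$-bound for weak solutions}\label{sec:H1}

This section relies only on \eqref{eq:NS} and \eqref{eq:EI}, and its
constants depend only on the structure and on $\nu$.

\begin{prop}\label{prop:H1}
There are $K,\eta_0>0$ with the following property. If $s\in\cT$,
$0<\eta\le\eta_0$ and
\[
\|\nabla v(s)\|\le\eta,\qquad\|f\|\le\eta\quad\text{a.e.\ in }(s,\infty),
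\]
then $v(t)\in V$ and $\|\nabla v(t)\|\le K\eta$ for all $t\ge s$.
\end{prop}

\begin{proof}
The embedding $V\subset H$ is dense and compact. By the spectral theorem,
there are a $(\cdot,\cdot)_*$-orthonormal basis $(w_j)\subset V$ of $H$ and
numbers $0<\mu_1\le\mu_2\le\dots\to\infty$ with
$(\nabla w_j,\nabla\phi)=\mu_j(w_j,\phi)_*$ for all $\phi\in V$. The
coefficients $c_j:=(v,w_j)_*$ are continuous in time. We have $v(t)\in V$
exactly if $\sum_j\mu_jc_j(t)^2$ is finite, and then this sum equals
$\|\nabla v(t)\|^2$. For $n\ge1$, let
\[
p_n:=\sum_{j<n}c_jw_j,\qquad q_n:=v-p_n .
\]
By the expansion, Lemma~\ref{lem:norm} and Sobolev's inequality,
\begin{equation}\label{eq:high}
\mu_n\|q_n\|_*^2\le\|\nabla q_n\|^2,\qquad
\|q_n\|_3\le\|q_n\|^{1/2}\|q_n\|_6^{1/2}\le C\mu_n^{-1/4}\|\nabla q_n\| .
\end{equation}
We put $\delta:=K\eta$ and show by induction on $n$ that, for suitable $K$
and $\eta_0$,
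\begin{equation}\label{eq:ind}
\|\nabla p_n(t)\|\le\delta\qquad\text{for all }t\ge s.
\end{equation}
The proposition then follows as $n\to\infty$. For $n=1$, we have $p_1=0$.

\emph{Step 1: a bound on $p_n$ gives a bound on $q_n$.}
Assume \eqref{eq:ind} for some $n$. We multiply \eqref{eq:NS} for $\phi=w_j$
by $c_j$ and sum over $j<n$ to obtain
\[
\frac12\ddt\|p_n\|_*^2+\nu\|\nabla p_n\|^2+((v\cdot\nabla)v,p_n)=(f,p_n).
\]
By \eqref{eq:rules}, $((v\cdot\nabla)v,p_n)=-((v\cdot\nabla)p_n,q_n)$. We
subtract the equation from \eqref{eq:EI} and use \eqref{eq:high} and
$\|v\|_6\le C(\delta+\|\nabla q_n\|)$. On $(s,\infty)$, this gives
\begin{align*}
\frac12\ddt\|q_n\|_*^2+\nu\|\nabla q_n\|^2
&\le(f-(v\cdot\nabla)p_n,q_n)
\le\big(\|f\|_{3/2}+\|v\|_6\|\nabla p_n\|\big)\|q_n\|_3\\
&\le C_1\big(\eta+\delta^2+\delta\|\nabla q_n\|\big)\mu_n^{-1/4}\|\nabla q_n\| .
\end{align*}
Suppose that $\delta\le\delta_0:=\nu\mu_1^{1/4}/(4C_1)$. By Young's
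inequality, the last line is then at most
$\frac\nu2\|\nabla q_n\|^2+C(\eta^2+\delta^4)\mu_n^{-1/2}$, so
\[
\ddt\|q_n\|_*^2+\nu\mu_n\|q_n\|_*^2\le C(\eta^2+\delta^4)\mu_n^{-1/2}.
\]
Multiplying by $e^{\nu\mu_nt}$ and integrating, we find
\begin{equation}\label{eq:tail}
\|q_n(t)\|_*^2\le\|q_n(s)\|_*^2+C_2(\eta^2+\delta^4)\mu_n^{-3/2}
\qquad\text{for }s\le t\in\cT,
\end{equation}
where $C_2$ does not depend on $n$, $\eta$ or $\delta$.

\emph{Step 2: bounds on $q_1,\dots,q_n$ give a bound on $p_{n+1}$.}
Let $d_j:=\mu_j-\mu_{j-1}\ge0$, where $\mu_0:=0$. Exchanging the order of
summation shows that
$\sum_{j\le n}d_j\|q_j\|_*^2=\sum_{i\ge1}\min(\mu_i,\mu_n)c_i^2$, and so
\begin{equation}\label{eq:sum}
\|\nabla p_{n+1}\|^2\le\sum_{j\le n}d_j\|q_j\|_*^2\le\|\nabla v\|^2 .
\end{equation}
In addition,
\[
\sum_{j\ge1}d_j\mu_j^{-3/2}
\le\mu_1^{-1/2}+\int_{\mu_1}^\infty\mu^{-3/2}\dd\mu=3\mu_1^{-1/2}.
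\]
Now assume that \eqref{eq:ind}, and hence \eqref{eq:tail}, holds for the
indices $1,\dots,n$. We add these instances of \eqref{eq:tail} with weights
$d_1,\dots,d_n$, and apply the left half of \eqref{eq:sum} at time $t$ and
the right half at time $s$. With $C_3:=1+3C_2\mu_1^{-1/2}$, the result is
\[
\|\nabla p_{n+1}(t)\|^2\le C_3(\eta^2+\delta^4),
\]
first for $s\le t\in\cT$ and then, by continuity, for all $t\ge s$. We fix
$K:=(2C_3)^{1/2}$ and $\eta_0:=\min(\delta_0/K,1/K^2)$. Then
$\delta\le\delta_0$ and $K\delta\le1$, so that
$C_3(\eta^2+\delta^4)=\frac12\delta^2+\frac12K^2\delta^4\le\delta^2$. This is
\eqref{eq:ind} for $n+1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin with the angular momentum. By \eqref{eq:basic}, the Cauchy-Schwarz
inequality and Proposition~\ref{prop:decay}, for $t\ge1$,
\[
\int_t^\infty|A'|\dd\tau\le C\sum_{j\ge0}R(t+j)^{1/2}\le Ce^{-\gamma t}.
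\]
Thus $A$ has a limit $A_\infty$, and $g$ tends to
$A_\infty\times I^{-1}A_\infty$ at the same rate. The latter vector is zero,
since $g\in L^2(1,\infty)$. Therefore
\begin{equation}\label{eq:Alimit}
|A(t)-A_\infty|+|g(t)|\le Ce^{-\gamma t}.
\end{equation}
The vector $\Omega_\infty:=I^{-1}A_\infty$ satisfies
$I\Omega_\infty\times\Omega_\infty=0$ and $|I\Omega_\infty|=|A(0)|$. Hence it
is an eigenvector of $I$ if $A(0)\ne0$, and zero otherwise.

We turn to the liquid. Given $t\ge2$, choose $s\in\cT\cap(t-1,t)$ with
\[
\|\nabla v(s)\|^2\le\int_{t-1}^t\|\nabla v\|^2\dd\tau\le R(t-1)
\le Ce^{-2\gamma t}.
\]
By \eqref{eq:basic}, $(f,v)\le CD$, so \eqref{eq:EI} yields
\[
\|v(\tau)\|_*^2\le\|v(s)\|_*^2+CR(s)\le Ce^{-2\gamma t}
\qquad\text{for }s\le\tau\in\cT .
\]
Together with \eqref{eq:basic} and \eqref{eq:Alimit}, this shows that
$\|f\|\le Ce^{-\gamma t}$ a.e.\ in $(s,\infty)$. For every sufficiently large
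$t$, Proposition~\ref{prop:H1} thus applies with $\eta=Ce^{-\gamma t}$ and
gives $v(t)\in V$ and $\|v(t)\|_{H^1(\cF)}\le Ce^{-\gamma t}$. Finally,
\[
|\Omega(t)-\Omega_\infty|=\big|I^{-1}\big(A(t)-A_\infty-m(v(t))\big)\big|
\le Ce^{-\gamma t},
\]
and the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
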